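\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Hop-Constrained Ramsey Embeddings\\ Need Hop-Stretch $k\log\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hop constraints make the metric Ramsey problem strictly harder. Filtser showed that a weighted graph on $n$ vertices has a set of $n^{1-1/k}$ vertices whose hop-constrained distances are approximated by an ultrametric, provided that paths may use $O(k\log\log n)$ times as many hops. We prove that this hop-stretch is optimal. For $k$ bounded away from $1$ and at most $(\log n)^{1-\Omega(1)}$, we construct graphs in which every set of that size needs hop-stretch $\Omega(k\log\log n)$. The bound holds for every prescribed distortion and for arbitrary metric targets. In particular, hop-stretch $o(\log\log n)$ cannot guarantee a set of polynomial size. The graphs live on the Boolean cube and are defined by halfspaces in Gaussian space. A second-moment argument shows that short paths miss most coordinates at some weight scale. A Slepian-type comparison for submodular functions then shows that the entropy lost at different scales adds up.
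\end{abstract}

\section{Introduction}\label{sec:intro}

Hop constraints cost more than the classical metric Ramsey theorem suggests. Every $n$-point metric space has a subset of size $n^{1-1/k}$ that embeds into an ultrametric with distortion $O(k)$ \citep{MN07,NT12}. In network design and routing one often needs the corresponding statement for the lightest path with at most $h$ edges. These hop-constrained distances violate the triangle inequality, so an embedding is allowed a second kind of slack. Its distances need only dominate those of paths with $\beta h$ edges, and $\beta$ is called the hop-stretch. \citet{Fil21} saves $n^{1-1/k}$ vertices with hop-stretch $O(k\log\log n)$. What has remained open is whether the factor $\log\log n$ belongs to the problem or to the method.

We show that it belongs to the problem. Fix $a\in(0,1)$. For $1/(1-a)\le k\le(\log n)^{1-a}$, the optimal hop-stretch for saving $n^{1-1/k}$ vertices is
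\[
\Theta(k\log\log n),
\]
with constants depending only on $a$. The lower bound allows the target to be any metric space, and it uses only pairs of saved vertices. It holds for every prescribed distortion, with integer weights at most $n$ when the distortion is at most $2^{\sqrt{\log n}}$. For larger $k$, up to $\log n/(\log\log n)^{20}$, we obtain $\Omega\bigl(k\log(\log n/k)\bigr)$.

The construction is a nested sequence of graphs on a Boolean cube, one for each weight scale. The coordinates are divided into $N$ blocks. An edge introduced at scale $j$ may change roughly a $1/k$ fraction of the first $j$ blocks, and each scale has its own family of permitted patterns. An embedding produces a partition of the saved set at every scale, and the points of a part must be joined by short paths of light edges. We show that paths with $o(k\log N)$ edges cannot keep reaching a typical coordinate at all the scales where it is allowed to change. So the part that contains a saved point reveals most of that point's coordinates in the current block.

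Each scale therefore forces the saved set to carry some redundancy, as an erasure-correcting code does. The difficulty is that the same redundancy might serve many scales, because their patterns are unrelated. We exclude this by taking the patterns to be halfspaces. Each scale then has a positive semi-definite kernel, the Gram matrix of the vectors that define its halfspaces. After a small common component is added, these kernels decrease entrywise from one scale to the next. Redundancy is a submodular function of the erased set, so a Gaussian comparison inequality carries it from each scale to the next without loss.

Our work belongs to the literature on metric Ramsey theory \citep{BLMN05,MN07,NT12} and its hop-constrained version, which was introduced by \citet{HHZ21} and applied to oblivious routing by \citet{GHZ21}. The closest papers are \citet{Fil21}, whose upper bound we match, and \citet{FZ26}. The latter exclude each vertex with probability at most $\varepsilon$ and achieve hop-stretch $\tilde O(\log n)/\varepsilon$ together with expected distortion $\tilde O(\log n)$, using the region-growing method of \citet{Sey95}. They also prove a lower bound of $\Omega(\log(\varepsilon n)/\varepsilon)$, which is the analogue of $\Omega(k)$ in their parametrisation. Our bound is superlinear in $k$, and it concerns saved sets of density $n^{-1/k}=o(1)$. Several ingredients are classical. Set systems that resist efficient covering are familiar from the hardness of set cover \citep{Fei98}. Our second-moment calculation follows the one for percolation on trees \citep{Lyo92}. The entropy accounting is in the spirit of Shearer's lemma \citep{CGFS86} and the area theorem of coding theory \citep{AKB04}. The comparison inequality is the supermodular form of the lemma of \citet{Sle62}; see \citet{Mul01}.

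\section{Set-up and Definitions}\label{sec:setup}

We write $\log$ for the base-two logarithm, measure entropy in bits, and put $[N]=\{1,\dots,N\}$. Let $G$ be a complete graph on a vertex set $V$ with positive edge weights $w$. For $h\ge1$, let $d^{(h)}(x,y)$ be the least weight of a path from $x$ to $y$ with at most $h$ edges. Thus $d^{(1)}(x,y)=w(x,y)$ for $x\ne y$.

\begin{definition}[Ramsey-type embedding]\label{def:ramsey}
A Ramsey-type embedding of $G$ with hop parameter $h$, distortion $t$ and hop-stretch $\beta$ consists of an ultrametric $\rho$ on $V$ and a saved set $S\subseteq V$ such that
\[
d^{(\beta h)}\le\rho\ \text{ on }V\times V,
\qquad
\rho\le t\,d^{(h)}\ \text{ on }S\times V.
\]
\end{definition}

Our lower bound applies to the following weaker notion.

\begin{definition}[Embeddable set]\label{def:embeddable}
A set $S\subseteq V$ is $(t,\beta)$-embeddable if some metric $\rho$ on $S$ satisfies $d^{(\beta)}\le\rho\le t\,d^{(1)}$ on $S\times S$.
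\end{definition}

The saved set of an embedding with $h=1$ is $(t,\beta)$-embeddable. This remains true if the ultrametric in Definition~\ref{def:ramsey} is replaced by a tree metric or by any other metric.

\subsection*{Known results}

We use three published theorems. The first is needed only to state that our bound is tight.

\begin{theorem}[\citealp{Fil21}]\label{thm:filtser}
There is a constant $C$ with the following property. For all $h,k\ge1$, every $n$-vertex complete graph with integer weights in $[1,n]$ has a random Ramsey-type embedding with hop parameter $h$ whose distortion and hop-stretch are at most $Ck\log\log n$, and in which each vertex is saved with probability at least $n^{-1/k}/C$.
\end{theorem}

\begin{theorem}[\citealp{NT12}]\label{thm:NT}
For $\zeta\in(0,1)$, every finite metric space $(X,\rho)$ has a subset of size at least $|X|^{1-\zeta}$ that carries an ultrametric $\rho'$ with $\rho\le\rho'\le(2e/\zeta)\rho$.
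\end{theorem}

\begin{theorem}[\citealp{Sid67}]\label{thm:sidak}
If $(X_1,\dots,X_q)$ is a centred Gaussian vector and $\tau>0$, then $\Pr(\max_i|X_i|\le\tau)\ge\prod_i\Pr(|X_i|\le\tau)$.
\end{theorem}

\subsection*{Main result}

\begin{theorem}[Hop-stretch lower bound]\label{thm:main}
Fix $a\in(0,1)$, and let $n$ be sufficiently large in terms of $a$. Let $t\ge1$ and
\[
\frac1{1-a}\le k\le\frac{\log n}{(\log\log n)^{20}}.
\]
There is a complete graph on $n$ vertices with positive integer weights in which every $(t,\beta)$-embeddable set of size at least $n^{1-1/k}$ satisfies
\[
\beta\;\ge\;10^{-9}a^3\,k\,\log\Bigl(\frac{\log n}{k}\Bigr).
\]
If $t\le2^{\sqrt{\log n}}$, all the weights are at most $n$.
\end{theorem}

Let $\beta^*(n,k)$ be the least hop-stretch with which every $n$-vertex complete graph with integer weights in $[1,n]$ has, for every $h$, a Ramsey-type embedding of distortion at most $2^{\sqrt{\log n}}$ that saves at least $n^{1-1/k}$ vertices.

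\begin{corollary}[Optimal hop-stretch]\label{cor:tight}
Fix $a\in(0,1)$. Uniformly for $1/(1-a)\le k\le(\log n)^{1-a}$,
\[
\beta^*(n,k)=\Theta(k\log\log n).
\]
\end{corollary}

\begin{proof}
In this range $\log(\log n/k)\ge a\log\log n$, so Theorem~\ref{thm:main} gives the lower bound. For the upper bound, apply Theorem~\ref{thm:filtser} with $2k$ in place of $k$. Some outcome saves at least $n^{1-1/(2k)}/C$ vertices, which is at least $n^{1-1/k}$ for large $n$.
\end{proof}

Taking $k=1/(1-a)$ shows that saving even $n^a$ vertices requires hop-stretch $\Omega(\log\log n)$. Theorem~\ref{thm:main} also applies to random embeddings that save each vertex with probability $n^{-1/k}$, and to collections of at most $n^{1/k}$ embeddings that together save every vertex. In both cases one of the embeddings saves at least $n^{1-1/k}$ vertices.

\section{Nested Graphs on the Cube}\label{sec:construction}

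\subsection{Parameters}

\begin{assumption}[Parameters]\label{ass:par}
The number $\varepsilon\in(0,1/4)$ is fixed, and $N$ is a power of two that is sufficiently large in terms of $\varepsilon$. The real number $\lambda$ and the integers $m$ and $T=Nm$ satisfy
\[
e^{-N}\le\lambda\le1/\varepsilon,\qquad m\ge N^{16}/\lambda,\qquad T\le e^N.
\]
\end{assumption}

Here $N$ is the number of weight scales and $T$ is the dimension of the cube. The parameter $\lambda$ controls the fraction of coordinates that one edge may change, and it will be of order $1/k$. Put
\[
\beta_0=\frac{\varepsilon^2\log N}{12000\,\lambda},\qquad
r=\lceil50\lambda\rceil,\qquad D=N^{12},\qquad
\sigma=\frac1{6N},\qquad\delta=N^{-5}.
\]
The integer $r$ equals $1$ when $\lambda\le1/50$. Larger values of $r$ are needed only for small $k$.

Let $\Psi$ be the upper tail of the standard normal law. Define $s$, $\tau$ and $p$ by
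\[
\Psi(s)=\lambda/r,\qquad\tau=s-1/s,\qquad p=\Psi(\tau).
\]
Let $\mathcal N$ be a $\sigma/(2\sqrt D)$-net of minimum size in the unit sphere of $\mathbb R^D$. Appendix~\ref{app:proofs} verifies the elementary bounds
\begin{equation}\label{eq:par}
2\le s\le\sqrt{2N},\qquad p\le\frac{4\lambda}{r}\le0.08,\qquad
N|\mathcal N|+1\le2^{N^{13}},\qquad\beta_0r\le\frac N\lambda.
\end{equation}

\subsection{Construction}

Let $\Omega$ be a set of $T$ coordinates, divided into blocks $B_1,\dots,B_N$ of size $m$. Write $\Omega_j=B_1\cup\dots\cup B_j$. For each $j\in[N]$ and $\omega\in\Omega_j$ we shall choose a nonzero vector $v_{j,\omega}\in\mathbb R^D$, and we write $\hat v_{j,\omega}=v_{j,\omega}/|v_{j,\omega}|$. A \emph{move of type $j$} is a set
\[
U(j,u)=\{\omega\in\Omega_j:\ \langle v_{j,\omega},u\rangle>\tau\},\qquad u\in\mathcal N.
\]

\begin{definition}[The graphs]\label{def:graphs}
For $i\in[N]$, the graph $G_i$ has vertex set $\{0,1\}^\Omega$. Two distinct points are adjacent in $G_i$ if the coordinates on which they differ are covered by at most $r$ moves of types at most $i$.
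\end{definition}

We have $G_1\subseteq\dots\subseteq G_N$, and we refer to $i$ as the level. The next definition records the moves used by one short path at each level.

\begin{definition}[Schedule]\label{def:schedule}
A schedule is a sequence $J=(J_1,\dots,J_N)$ with $J_i\subseteq[i]\times\mathcal N$ and $|J_i|\le\beta_0r$. A coordinate $\omega\in B_\ell$ is \emph{exposed} by $J$ if, for some $i\ge\ell$, it lies in none of the moves $U(j,u)$ with $(j,u)\in J_i$.
\end{definition}

By \eqref{eq:par}, the number of schedules is at most
\begin{equation}\label{eq:count}
(N|\mathcal N|+1)^{N\beta_0r}\le2^{N^{15}/\lambda}.
\end{equation}

\subsection{Properties of the graphs}

\begin{proposition}[Choice of vectors]\label{prop:vectors}
Under Assumption~\ref{ass:par}, the vectors can be chosen so that:
\begin{enumerate}
\item[(V1)] $(1-\sigma)\sqrt D\le|v_{j,\omega}|\le(1+\sigma)\sqrt D$ for all $j$ and $\omega\in\Omega_j$;
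\item[(V2)] $|\langle\hat v_{j,\omega},\hat v_{j,\omega'}\rangle|\le\delta$ for all $j$ and all distinct $\omega,\omega'\in\Omega_j$;
\item[(V3)] every schedule exposes at least $(1-2\varepsilon)T$ coordinates.
\end{enumerate}
\end{proposition}

\begin{theorem}[Nested graphs]\label{thm:nested}
Under Assumption~\ref{ass:par}, choose the vectors as in Proposition~\ref{prop:vectors}. Let $S\subseteq\{0,1\}^\Omega$ be nonempty. Suppose that, for every $i\in[N]$, any two points in the same component of the induced graph $G_i[S]$ are at distance at most $\beta_0$ in $G_i$. Then
\[
T-\log|S|\;\ge\;(1-4\varepsilon)(1-e^{-\lambda})\,T.
\]
\end{theorem}

The paths in the hypothesis may leave $S$. We prove Proposition~\ref{prop:vectors} in Section~\ref{sec:exposure} and Theorem~\ref{thm:nested} in Section~\ref{sec:entropy}. Section~\ref{sec:weights} deduces Theorem~\ref{thm:main}.

\section{Short Paths Expose Most Coordinates}\label{sec:exposure}

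At level $i$, a coordinate in $B_\ell$ can be reached only by moves whose types lie in $[\ell,i]$. A schedule must therefore spread its budget over all $\log N$ dyadic scales of the lag between a level and a type. If the budget is too small, some scale is poorly served. The levels in a window of that length then give a coordinate many weakly dependent chances of being missed.

\subsection{A second-moment bound}

\begin{lemma}[Exposure]\label{lem:exposure}
For each $i\in[N]$, let $\mu_i$ be a nonnegative measure on $[i]$ of total mass at most $b=\varepsilon^2(\log N)/1000$. Let $F_{i,j}$, for $1\le j\le i\le N$, be events with $\Pr(F_{i,j})\ge e^{-\mu_i(j)}$. Suppose that the $N$ families $\{F_{i,j}:i\ge j\}$, indexed by $j$, are independent. Then
\[
\frac1N\sum_{\ell=1}^N\Pr\Bigl(\,\bigcup_{i\ge\ell}\ \bigcap_{j=\ell}^{i}F_{i,j}\Bigr)\;\ge\;1-\varepsilon.
\]
\end{lemma}

\begin{proof}
Put $\eta=\varepsilon/48$. The proof has three steps.

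\emph{Step 1: a scale that is good for most levels.} Let $I_0=\{0\}$, and let $I_\nu$ be the set of integers in $[2^{\nu-1},2^\nu)$ for $\nu\ge1$. Put $b_i(\nu)=\mu_i\{j:i-j\in I_\nu\}$. Call $\nu$ \emph{good for $i$} if
\begin{equation}\label{eq:good}
b_i(\nu_0)+\dots+b_i(\nu)\le\eta(\nu-\nu_0+1)\qquad\text{for all }0\le\nu_0\le\nu,
\end{equation}
and bad otherwise.

At most $b/\eta$ scales are bad for a given $i$. To see this, take the largest bad scale $\nu$ and an interval $[\nu_0,\nu]$ that violates \eqref{eq:good}, and repeat with the bad scales below $\nu_0$. The resulting intervals are disjoint and cover all the bad scales. Each carries mass more than $\eta$ times its number of elements.

There are at least $(\log N)/3$ integers $\nu$ with $1\le\nu\le(\log N)/2$. By averaging, one of them is bad for at most a fraction $3b/(\eta\log N)\le\varepsilon/6$ of the levels. Fix this $\nu$ and put $L=2^\nu\le\sqrt N$.

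\emph{Step 2: windows with many good levels.} For $\ell\le N-L+1$, let $Q_\ell$ be the set of levels in $[\ell,\ell+L-1]$ for which $\nu$ is good. Each level lies in at most $L$ of these windows. Hence $|Q_\ell|<L/2$ for at most $\varepsilon N/3$ values of $\ell$. Fewer than $L\le\varepsilon N/3$ values of $\ell$ exceed $N-L+1$. It therefore suffices to show that the probability in the lemma is at least $1-\varepsilon/3$ whenever $|Q_\ell|\ge L/2$.

\emph{Step 3: the second moment.} Fix such an $\ell$ and write $Q=Q_\ell$. Put
\[
A_i=\bigcap_{j=\ell}^iF_{i,j},\qquad
Z=\frac1{|Q|}\sum_{i\in Q}\frac{\mathbf 1_{A_i}}{\Pr(A_i)},
\]
so that $\E Z=1$. For $i\le i'$ in $Q$, independence across $j$ gives
\[
\frac{\Pr(A_i\cap A_{i'})}{\Pr(A_i)\Pr(A_{i'})}
=\prod_{j=\ell}^i\frac{\Pr(F_{i,j}\cap F_{i',j})}{\Pr(F_{i,j})\Pr(F_{i',j})}
\le\exp\bigl(\mu_{i'}([\ell,i])\bigr).
\]
Let $\Delta=i'-i$, and let $\nu_0$ be the index with $\Delta\in I_{\nu_0}$. Then $\Delta+1\le2^{\nu_0}$. For $j\in[\ell,i]$, the lag $i'-j$ lies in $[\Delta,L-1]\subseteq I_{\nu_0}\cup\dots\cup I_\nu$. Since $\nu$ is good for $i'$, the ratio above is at most
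\[
e^{\eta(\nu-\nu_0+1)}\le e^\eta\Bigl(\frac L{\Delta+1}\Bigr)^{2\eta}.
\]
The right-hand side is at least $1$. Each element of $Q$ has at most two elements of $Q$ at any given distance, so
\[
\Var Z\le\frac2{|Q|}\sum_{\Delta=0}^{L-1}\Bigl[e^\eta\Bigl(\frac L{\Delta+1}\Bigr)^{2\eta}-1\Bigr]
\le4\Bigl(\frac{e^\eta}{1-2\eta}-1\Bigr)\le16\eta=\frac\varepsilon3.
\]
By Chebyshev's inequality, $\Pr(Z=0)\le\varepsilon/3$. If $Z>0$, then some $A_i$ occurs.
\end{proof}

\subsection{Choosing the vectors}

\begin{proof}[Proof of Proposition~\ref{prop:vectors}]
Take the $v_{j,\omega}$ to be independent standard Gaussian vectors. We use the standard tail bounds
\begin{equation}\label{eq:tails}
\Pr\bigl(\bigl||v|^2-D\bigr|>\sigma D\bigr)\le2e^{-\sigma^2D/8},\qquad
\Pr\bigl(|\langle\hat v,\hat v'\rangle|>\delta\bigr)\le2e^{-\delta^2D/2}
\end{equation}
for independent standard Gaussian $v,v'\in\mathbb R^D$. The exponents are $N^{10}/288$ and $N^2/2$. There are at most $NT^2\le Ne^{2N}$ events to control in each case, so (V1) and (V2) hold with probability $1-o(1)$ as $N\to\infty$.

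For (V3), first fix a schedule $J$ and put
\[
\mu_i(j)=3p\,\bigl|\{u:(j,u)\in J_i\}\bigr|.
\]
By \eqref{eq:par}, the total mass of $\mu_i$ is at most $3p\beta_0r\le12\lambda\beta_0=\varepsilon^2(\log N)/1000$. Let $v_1,\dots,v_N$ be independent standard Gaussian vectors in $\mathbb R^D$, and define
\[
F_{i,j}=\bigl\{|\langle v_j,u\rangle|\le\tau\text{ for every }u\text{ with }(j,u)\in J_i\bigr\}.
\]
Since $p\le0.08$, we have $1-2p\ge e^{-3p}$. Theorem~\ref{thm:sidak} therefore gives $\Pr(F_{i,j})\ge e^{-\mu_i(j)}$, and Lemma~\ref{lem:exposure} applies.

A coordinate $\omega\in B_\ell$ lies in no move of type less than $\ell$, and $(v_{j,\omega})_{j\ge\ell}$ has the same law as $(v_j)_{j\ge\ell}$. So $\omega$ is exposed with probability at least $\Pr(\bigcup_{i\ge\ell}\bigcap_{j=\ell}^iF_{i,j})$. By the lemma, the expected number of exposed coordinates is at least $(1-\varepsilon)T$.

Distinct coordinates are exposed independently. By Hoeffding's inequality, $J$ exposes fewer than $(1-2\varepsilon)T$ coordinates with probability at most
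\[
\exp(-2\varepsilon^2T)\le\exp(-2\varepsilon^2N^{17}/\lambda).
\]
A union bound using \eqref{eq:count} shows that (V3) also holds with probability $1-o(1)$.
\end{proof}

\section{Adding the Losses across Levels}\label{sec:entropy}

This section proves Theorem~\ref{thm:nested}. The vectors are now fixed, and $S$ satisfies the hypothesis of that theorem. Let $Y$ be uniform on $S$, and let $C_i$ be the component of $G_i[S]$ that contains $Y$. Since the graphs are nested, $C_\ell$ determines $C_i$ for every $i\ge\ell$.

\subsection{What a component reveals}

Order the coordinates within each block. For $\omega\in B_\ell$, put
\[
\alpha_\omega=1-H\bigl(Y_\omega\bigm|C_\ell,\ (Y_{\omega'})_{\omega'\in B_\ell,\ \omega'<\omega}\bigr)\in[0,1].
\]

\begin{proposition}[Revealed information]\label{prop:alpha}
$\sum_{\omega\in\Omega}\alpha_\omega\ge(1-3\varepsilon)T$.
\end{proposition}

\begin{proof}
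Choose a representative $z(C)$ in every component $C$ of every $G_i[S]$. The points $Y$ and $z(C_i)$ are at distance at most $\beta_0$ in $G_i$. So they differ only within a union of at most $\beta_0r$ moves of types at most $i$. Choose such a set of moves $J_i$ as a function of $Y$. Then $J=(J_1,\dots,J_N)$ is a random schedule, and \eqref{eq:count} gives $H(J)\le N^{15}/\lambda$.

If $J$ exposes $\omega\in B_\ell$ at level $i\ge\ell$, then $Y_\omega=z(C_i)_\omega$. Hence the pair $(C_\ell,J)$ determines $Y$ on all exposed coordinates of $B_\ell$, and
\[
H(Y_{B_\ell}\mid C_\ell)\le H(J)+\E\bigl|\{\omega\in B_\ell:\omega\text{ is not exposed by }J\}\bigr|.
\]
Summing over $\ell$ and using (V3), we obtain
\[
\sum_{\ell=1}^NH(Y_{B_\ell}\mid C_\ell)\le\frac{N^{16}}\lambda+2\varepsilon T\le m+2\varepsilon T\le3\varepsilon T.
\]
By the chain rule, the left-hand side equals $T-\sum_\omega\alpha_\omega$.
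\end{proof}

\subsection{Redundancy}

For $W\subseteq\Omega$, define the \emph{redundancy}
\[
R(W)=|W|-H(Y_W\mid Y_{\Omega\setminus W})=|W|-H(Y)+H(Y_{\Omega\setminus W}).
\]
Then $R(\varnothing)=0$ and $R(\Omega)=T-\log|S|$. For $\omega\notin W$,
\[
R(W\cup\{\omega\})-R(W)=1-H\bigl(Y_\omega\mid Y_{\Omega\setminus(W\cup\{\omega\})}\bigr).
\]
This increment is nonnegative, and it does not increase when $W$ grows. So $R$ is monotone and submodular.

\begin{proposition}[Gain at one level]\label{prop:gain}
If $W$ is covered by at most $r$ moves of type $\ell$, then
\[
R(W)\ge R(W\setminus B_\ell)+\sum_{\omega\in W\cap B_\ell}\alpha_\omega.
\]
\end{proposition}

\begin{proof}
Two points of $S$ that agree outside $W$ are equal or adjacent in $G_\ell$. So $C_\ell$ is a function of $Y_{\Omega\setminus W}$, and
\[
R(W)-R(W\setminus B_\ell)=|W\cap B_\ell|-H\bigl(Y_{W\cap B_\ell}\mid Y_{\Omega\setminus W},C_\ell\bigr).
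\]
Expand the last entropy by the chain rule, in the order of $B_\ell$. The term for $\omega$ is conditioned on $C_\ell$ and on all earlier coordinates of $B_\ell$, among other variables. It is therefore at most $1-\alpha_\omega$.
\end{proof}

\subsection{Comparing kernels}

To add these gains we must compare $R$ on moves of consecutive types. The following lemma is a special case of the supermodular ordering of Gaussian vectors \citep{Mul01}. Its short proof is recalled in Appendix~\ref{app:proofs}.

\begin{lemma}[Gaussian comparison]\label{lem:slepian}
Let $f$ be a submodular function on the subsets of a finite set. Let $\xi$ and $\xi'$ be centred Gaussian vectors indexed by that set, with unit variances and with $\E\xi_\omega\xi_{\omega'}\ge\E\xi'_\omega\xi'_{\omega'}$ for all $\omega\ne\omega'$. Then, for every real $s$,
\[
\E f(\{\omega:\xi_\omega>s\})\le\E f(\{\omega:\xi'_\omega>s\}).
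\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
The proof has four steps.

\emph{Step 1: a random set at each level.} Put $\gamma_\ell=2\delta(N-\ell)$, so that $0\le\gamma_\ell\le2N^{-4}$. Let $g_0\in\mathbb R$ and $g\in\mathbb R^D$ be independent standard Gaussians, and define
\[
\xi_{\ell,\omega}=\sqrt{\gamma_\ell}\,g_0+\sqrt{1-\gamma_\ell}\,\langle\hat v_{\ell,\omega},g\rangle,\qquad\omega\in\Omega_\ell.
\]
Each $\xi_{\ell,\omega}$ is standard normal. Let $W_\ell$ be the union of $r$ independent copies of the random set $\{\omega\in\Omega_\ell:\xi_{\ell,\omega}>s\}$, and let $W_0=\varnothing$. For every $\omega\in\Omega_\ell$,
\begin{equation}\label{eq:marginal}
\Pr(\omega\in W_\ell)=1-(1-\lambda/r)^r\ge1-e^{-\lambda}.
\end{equation}

\emph{Step 2: no redundancy is lost between levels.} Let $\ell\ge2$, and let $\omega,\omega'\in\Omega_{\ell-1}$ be distinct. By (V2),
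\[
\E\xi_{\ell,\omega}\xi_{\ell,\omega'}\le\gamma_\ell+\delta=\gamma_{\ell-1}-\delta\le\E\xi_{\ell-1,\omega}\xi_{\ell-1,\omega'}.
\]
For each fixed set $W'$, the function $W\mapsto R(W\cup W')$ is submodular. We can therefore apply Lemma~\ref{lem:slepian} on $\Omega_{\ell-1}$ to the $r$ copies one at a time, conditioning on the others. This gives
\begin{equation}\label{eq:carry}
\E R(W_\ell\setminus B_\ell)\ge\E R(W_{\ell-1}).
\end{equation}
For $\ell=1$, both sides of \eqref{eq:carry} are zero.

\emph{Step 3: the random set is usually covered by moves.} Consider one copy, and suppose that
\begin{equation}\label{eq:typical}
\sqrt{\gamma_\ell}\,g_0\le\sigma\qquad\text{and}\qquad0<|g|\le(1+\sigma)\sqrt D.
\end{equation}
Choose $u\in\mathcal N$ within $\sigma/(2\sqrt D)$ of $g/|g|$. If $\xi_{\ell,\omega}>s$, then $\langle\hat v_{\ell,\omega},g\rangle>s-\sigma$. By (V1) and the bounds $2\le s\le\sqrt{2N}$,
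\[
\langle v_{\ell,\omega},u\rangle>(s-\sigma)\frac{1-\sigma}{1+\sigma}-\sigma
\ge s-2\sigma s-2\sigma\ge s-3\sigma s\ge s-\frac1s=\tau.
\]
So this copy is contained in the move $U(\ell,u)$.

Let $\mathcal V_\ell$ be the event that \eqref{eq:typical} holds for all $r$ copies. The normal tail bound and \eqref{eq:tails} give
\[
\Pr(\mathcal V_\ell^{\,c})\le r\bigl(e^{-N^2/144}+2e^{-N^{10}/288}\bigr)\le\varepsilon(1-e^{-\lambda}).
\]
The last inequality holds for large $N$, because $r\le50/\varepsilon+1$ and $1-e^{-\lambda}\ge e^{-N}/2$. Together with \eqref{eq:marginal}, this yields
\[
\Pr\bigl(\{\omega\in W_\ell\}\cap\mathcal V_\ell\bigr)\ge(1-\varepsilon)(1-e^{-\lambda})\qquad\text{for every }\omega\in B_\ell.
\]

\emph{Step 4: summation.} On $\mathcal V_\ell$ we apply Proposition~\ref{prop:gain} to $W_\ell$. On its complement we use the monotonicity of $R$. Since every $\alpha_\omega$ is nonnegative, \eqref{eq:carry} gives
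\[
\E R(W_\ell)\ge\E R(W_{\ell-1})+(1-\varepsilon)(1-e^{-\lambda})\sum_{\omega\in B_\ell}\alpha_\omega.
\]
Sum over $\ell$ and apply Proposition~\ref{prop:alpha}:
\[
T-\log|S|=R(\Omega)\ge\E R(W_N)\ge(1-\varepsilon)(1-3\varepsilon)(1-e^{-\lambda})\,T.
\]
Finally, $(1-\varepsilon)(1-3\varepsilon)\ge1-4\varepsilon$.
\end{proof}

\section{From Nested Graphs to Hop-Stretch}\label{sec:weights}

\subsection{Assigning the weights}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Parameters.} Let $N$ be the largest power of two with $N^{18}\le(\log n)/k$, and put
\[
\varepsilon=\frac a{16},\qquad\lambda=\frac4{ak},\qquad m=\Bigl\lfloor\frac{\log n}N\Bigr\rfloor,\qquad T=Nm.
\]
For large $n$, the upper bound on $k$ gives $N\ge\log\log n$. Hence $N$ is large in terms of $\varepsilon$, and $T\le\log n\le e^N$. Also $e^{-N}\le1/\log n\le\lambda\le1/\varepsilon$ and $m\ge N^{16}k\ge N^{16}/\lambda$. So Assumption~\ref{ass:par} holds, and we take the graphs $G_1,\dots,G_N$ of Theorem~\ref{thm:nested}. For large $n$ we have $\log N\ge\frac1{20}\log(\log n/k)$, and therefore
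\[
\beta_0=\frac{a^3k\log N}{12000\cdot1024}\ge10^{-9}a^3k\log\Bigl(\frac{\log n}k\Bigr).
\]

\emph{The weighted graph.} Let $|V|=n$. Since $\log n-N<T\le\log n$, there is a map $\pi:V\to\{0,1\}^\Omega$ whose fibres have at most $2^N$ elements. Put
\[
\zeta=\frac a{8k},\qquad K=\frac{2e}\zeta,\qquad M=\lfloor Kt\rfloor+1.
\]
For distinct $x,y\in V$, let $w(x,y)=M^i$, where $i\in[N]$ is the least level at which $\pi(x)$ and $\pi(y)$ are equal or adjacent in $G_i$. If there is no such level, let $w(x,y)=M^{N+1}$. When $t\le2^{\sqrt{\log n}}$, we have $M^{N+1}\le n$ for large $n$, because $N\le(\log n)^{1/18}$.

\emph{Passing to an ultrametric.} Suppose that $S\subseteq V$ has size at least $n^{1-1/k}$ and is $(t,\beta)$-embeddable through a metric $\rho$, where $\beta\le\beta_0$. We derive a contradiction.

Choose $S_0\subseteq S$ of size at least $2^{-N}|S|$ on which $\pi$ is injective. Theorem~\ref{thm:NT} gives a set $S_1\subseteq S_0$ of size at least $|S_0|^{1-\zeta}$, and an ultrametric $\rho'$ on $S_1$ with $\rho\le\rho'\le K\rho$. Since $T\ge N^{17}k$, we have $N\le aT/(8k)$ for large $n$. Hence
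\begin{equation}\label{eq:large}
\log|S_1|\ge\Bigl(1-\frac1k-\zeta\Bigr)T-N\ge\Bigl(1-\frac{1+a/4}k\Bigr)T.
\end{equation}

\emph{Components have small diameter.} Let $x,y\in S_1$, and suppose that $\pi(x)$ and $\pi(y)$ are joined by a path in $G_i[\pi(S_1)]$. Lift this path to $S_1$. Each step has weight at most $M^i$, and hence $\rho'$-length at most $KtM^i$. As $\rho'$ is an ultrametric,
\[
d^{(\beta)}(x,y)\le\rho(x,y)\le\rho'(x,y)\le KtM^i<M^{i+1}.
\]
So $x$ and $y$ are joined by a path with at most $\beta$ edges, each of weight at most $M^i$. Its image under $\pi$ shows that $\pi(x)$ and $\pi(y)$ are at distance at most $\beta_0$ in $G_i$.

\emph{The contradiction.} Theorem~\ref{thm:nested} now applies to $\pi(S_1)$. Using $1-e^{-\lambda}\ge\lambda/(1+\lambda)$ and $1/k\le1-a$, we obtain
\[
1-\frac{\log|S_1|}T\ge\Bigl(1-\frac a4\Bigr)\frac{1/k}{1/k+a/4}
\ge\frac1k\cdot\frac{1-a/4}{1-3a/4}\ge\frac{1+a/2}k.
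\]
This contradicts \eqref{eq:large}. Hence $\beta>\beta_0$.
\end{proof}

\subsection{Discussion}

\paragraph{Why the moves are halfspaces.}
The argument needs the moves to have two properties that pull in opposite directions. They must be poor at covering. If every set of density about $\lambda$ were a move, then $O(1/\lambda)$ moves would cover all coordinates and nothing would be exposed. They must also be comparable across types for every submodular function, since the saved set is chosen after the graph. Halfspaces of $\mathbb R^D$ have both properties when $D$ is much larger than $N^2$ and much smaller than $T$. There are few of them, and Theorem~\ref{thm:sidak} prevents them from covering efficiently. Their law is also governed by a single covariance kernel, which is what Lemma~\ref{lem:slepian} requires.

\paragraph{Scope of the result.}
The order of the hop-stretch is determined for $1+\Omega(1)\le k\le(\log n)^{1-\Omega(1)}$. For larger $k$, up to $\log n/(\log\log n)^{20}$, Theorem~\ref{thm:main} remains superlinear in $k$ but does not always match Theorem~\ref{thm:filtser}. It does not cover the regime in which a constant fraction of the vertices must be saved. The reason is that a block must be long enough to absorb the entropy of a schedule, which grows linearly in $k$. The theorem also makes no claim about the best distortion.

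\section{Conclusion}\label{sec:conclusion}

Saving $n^{1-1/k}$ vertices in a hop-constrained embedding requires hop-stretch of order $k\log\log n$ throughout the range of Corollary~\ref{cor:tight}, so Filtser's bound cannot be improved there. Neither a larger distortion nor a richer class of target metrics removes the factor $\log\log n$. It arises from the interaction of weight scales. A hop budget has to serve $\log N$ different lags between scales, and the construction allows $N$ to be a power of $\log n$. Natural next questions are the exact hop-stretch when $k$ is close to or larger than $\log n$, and whether the same factor is needed for hop-constrained clan embeddings.

\appendix

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of the bounds in \eqref{eq:par}]
We have $\lambda/r\le1/50<\Psi(2)$, so $s\ge2$. If $\lambda\le1/50$, then $\lambda/r=\lambda\ge e^{-N}$. Otherwise $r\le100\lambda$, so $\lambda/r\ge1/100\ge e^{-N}$. Since $\Psi(s)\le e^{-s^2/2}$, it follows that $s\le\sqrt{2N}$.

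The normal hazard rate satisfies $-\Psi'(x)/\Psi(x)\le x+1/x$ for $x>0$, and $x+1/x$ increases on $[\tau,s]\subseteq[3/2,\infty)$. Hence
\[
\ln\frac{\Psi(\tau)}{\Psi(s)}\le\frac1s\Bigl(s+\frac1s\Bigr)\le\frac54<\ln4.
\]
This gives $p\le4\lambda/r\le0.08$.

The usual volume argument gives $|\mathcal N|\le(1+4\sqrt D/\sigma)^D=(1+24N^7)^{N^{12}}$. So $N|\mathcal N|+1\le2^{N^{13}}$ for large $N$. Finally, $\beta_0r\le(50/\varepsilon+1)(\log N)/\lambda\le N/\lambda$ for large $N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slepian}]
Let $\psi:\mathbb R\to[0,1]$ be smooth and nondecreasing, with compactly supported derivative. For a real vector $x$, let $F(x)$ be the expected value of $f$ on the random set that contains each $\omega$ independently with probability $\psi(x_\omega)$. For $\omega\ne\omega'$, the derivative $\partial_\omega\partial_{\omega'}F(x)$ equals $\psi'(x_\omega)\psi'(x_{\omega'})$ times an average of differences
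\[
f(A\cup\{\omega,\omega'\})-f(A\cup\{\omega\})-f(A\cup\{\omega'\})+f(A),\qquad\omega,\omega'\notin A.
\]
It is nonpositive by submodularity.

Take $\xi$ and $\xi'$ independent, and put $\xi(\theta)=\sqrt\theta\,\xi+\sqrt{1-\theta}\,\xi'$. Gaussian integration by parts gives, for $0<\theta<1$,
\[
\frac{d}{d\theta}\E F(\xi(\theta))
=\frac12\sum_{\omega\ne\omega'}\bigl(\E\xi_\omega\xi_{\omega'}-\E\xi'_\omega\xi'_{\omega'}\bigr)\,\E\,\partial_\omega\partial_{\omega'}F(\xi(\theta))\le0.
\]
The diagonal terms vanish because the variances agree. Thus $\E F(\xi)\le\E F(\xi')$. Let $\psi$ converge pointwise to the indicator of $(s,\infty)$. Dominated convergence completes the proof.
\end{proof}

\end{document}
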